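\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dv}{div}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Fr}{\mathrm{Fr}}
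\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ram}{\mathrm{ram}}

\begin{document}

\title[Euler systems for totally even representations]{Higher rank Euler systems for totally even Artin representations at every prime, and their denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a totally real field of degree $r$, let $p$ be any prime, and let $\rho$ be a totally even Artin representation of dimension $d$. We show that the equivariant $p$-adic $L$-functions of $\rho$, divided by $2^{rd}$, come from a unique Euler system of rank $rd$. This removes every hypothesis from a theorem of Sakamoto and extends it to non-abelian representations. We then ask whether exterior bi-duals can be replaced by exterior powers, as in Perrin-Riou's definition. Up to a bounded denominator, this is possible if and only if $k=\bQ$ and $\rho$ is abelian. For the multiplicative group, every non-zero Euler system of rank at least two has unbounded denominators.
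\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For most Galois representations, the Euler system that is expected to be related to $L$-values has rank greater than one. Perrin-Riou \cite{PR} defined such systems by means of exterior powers of cohomology groups. Following Rubin \cite{Ru96} and Burns--Sano \cite{BS1}, one now usually works with exterior bi-duals, which allow certain denominators.

Let $k$ be a totally real field of degree $r$ and $\chi$ a non-trivial totally even character of finite order. Sakamoto \cite[Theorem~1.3]{Sak} proved that the Deligne--Ribet $p$-adic $L$-functions of $\chi$ come from an Euler system of rank $r$, provided that
\begin{itemize}
\item $p$ is odd and divides neither the class number of $k$ nor the order of $\chi$,
\item the residual local $H^0$ and $H^2$ vanish at each prime above $p$, and
\item the relevant $\mu$-invariant vanishes.
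\end{itemize}
For odd $p$ unramified in $k$, Burns and Sano \cite{BS2} constructed such a system for $\bZ_p(1)$ without passing to character components and without a hypothesis on $\mu$.

We prove Sakamoto's theorem with no hypotheses, for all primes and all totally even Artin representations. We then determine exactly when it can be strengthened to Perrin-Riou's definition.

To state the results, let $p$ be any prime and $\cO$ the ring of integers of a finite extension of $\bQ_p$. Let $L/k$ be a finite Galois extension with $L$ totally real, and let $\rho$ be a representation of $\Gal(L/k)$ on a free $\cO$-module $W$ of rank $d\geq1$. Put
\[
T:=\Hom_{\cO}(W,\cO)(1).
\]
Let $\cK/k$ be any totally real abelian extension and $\Omega$ the set of its finite subextensions. For $K\in\Omega$, write $K_\infty$ for its cyclotomic $\bZ_p$-extension. Put $\Lambda_K:=\cO[[\Gal(K_\infty/k)]]$ and $\bT_K:=T\otimes_{\cO}\Lambda_K$, and let $Q_K$ be the total ring of fractions of $\Lambda_K$. Let $S_K$ be the set of places that divide $p\infty$ or ramify in $K$. The $p$-adic $L$-function $\cL_K\in Q_K$ is characterized by
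\begin{equation}\label{eq:interp}
\psi\cyc^m(\cL_K)=L_{S_K}(\rho\otimes\psi,1-m)
\end{equation}
for all finite order characters $\psi$ of $\Gal(K_\infty/k)$ and all positive multiples $m$ of $2(p-1)$.

The determinant of the local cohomology of $\bT_K$ at $p$ is free of rank one, and we fix bases $b=(b_K)_{K\in\Omega}$ compatible with corestriction. Let $\mathrm{ES}_s(T)$ be the module of Euler systems of rank $s$ (Definition~\ref{def:ES}). Localization at $p$ gives a rank reduction map (Definition~\ref{def:red})
\[
\mathrm{Red}_b\colon \mathrm{ES}_{rd}(T)\longrightarrow\prod_{K\in\Omega}Q_K,\qquad
\loc_p(c_K)=\mathrm{Red}_b(c)_K\cdot b_K .
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{thmA}
For all $k$, $p$, $\rho$, $\cK$ and $b$ as above, there is a unique Euler system $c^\rho\in\mathrm{ES}_{rd}(T)$ such that
\[
\mathrm{Red}_b(c^\rho)=(2^{-rd}\cL_K)_{K\in\Omega}.
\]
\end{theorem}

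\begin{remark}
Theorem~\ref{thmA} contains \cite[Theorem~1.3]{Sak} (Remark~\ref{rem:compare}), and the power of $2$ cannot be improved in general (Remark~\ref{rem:sharp}).

The construction uses the idea of Burns and Sano \cite{BS1,BS2} that a basis of a determinant module gives an Euler system. Its arithmetic input is the theorem of Dasgupta, Kakde and Silliman \cite{DKS}. For $p$ odd and $d=1$, the result can also be obtained by combining the formalism of \cite{BS2} with the main conjecture of Johnston and Nickel \cite{JN}. The essentially new cases are $p=2$ and non-abelian $\rho$.

For odd $p$, and under further hypotheses, Sakamoto and Kurihara \cite{SK} show that the Euler systems of this rank form a free module of rank one. Division by the Euler factors at the bad primes of $T$, which we also perform, appears in their work.
\end{remark}

For $c\in\mathrm{ES}_s(T)$, let $\den(c_K)$ be the least power of $p$ that multiplies $c_K$ into the image of the $s$-th exterior power of the cohomology group. A system valued in exterior powers has $\den(c_K)=1$ for all $K$. We call $\cK$ \emph{large} if, for some finite set of primes, it contains every abelian $p$-extension of $k$ that is unramified at these primes and split at the real places. The field used in \cite{Sak} is large.

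\begin{theorem}[\S\ref{sec:den}]\label{thmB}
Let $c\in\mathrm{ES}_s(T)$ with $s\geq1$.
\begin{itemize}
\item[(i)] For each $K\in\Omega$, the number $\den(c_K)$ divides $2^s[K:k]^{s-1}$.
\item[(ii)] Suppose that $\cK$ is large, $c\neq0$ and $s>d$. Then there are $\epsilon>0$ and fields $K\in\Omega$ of arbitrarily large degree such that
\[
\den(c_K)\geq\epsilon\,[K:k]^{(s-d)/2}.
\]
\item[(iii)] Let $\cK$ be the maximal totally real abelian extension of $k$. Then the numbers $\den(c^\rho_K)$ are bounded if and only if $k=\bQ$ and $\rho$ has abelian image.
\end{itemize}
\end{theorem}

Rubin \cite{Ru96} showed by example that Stark elements need not lie in exterior powers. By (ii), for the multiplicative group this failure is shared by \emph{every} non-zero Euler system of rank at least two. Assertion (ii) holds for either of the usual conventions on Euler factors.

The key to Theorem~\ref{thmB} is the following. Take $d=1$ and an auxiliary prime $\fq$ whose ramification index and Euler factor both have size $p^n$. A norm from the ramified extension satisfies one local congruence modulo $p^n$. Using the cyclotomic variable $U$ and one tame variable $Z$, we choose $\fq$ so that this congruence has the form $\sum_jU^{s-j}Z^{j-1}x_j\equiv0$. It then forces $s$ coordinates to vanish at once. So a wedge of $s$ norms is divisible by about $p^{sn}$, while the Euler system relation supplies only $p^n$.

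\begin{remark}
As in \cite{Sak}, the system $c^\rho$ depends on $b$ through a unit. We do not construct a canonical $b$ (compare \cite{BS2} when $p$ is odd and unramified), and we do not identify $c^\rho$ with Rubin--Stark elements. We also do not close the gap between the exponents in (i) and (ii).
\end{remark}

\subsection{Notation}
We write $G_F$ for the absolute Galois group of a field $F$ and $\cyc$ for the $p$-adic cyclotomic character. At a prime $v$, the inertia group is $I_v$ and an arithmetic Frobenius is $\Fr_v$. If $S$ contains the infinite places, $G_{k,S}$ is the Galois group of the maximal extension unramified outside $S$. We fix a uniformizer $\pi$ of $\cO$ and an isomorphism $\overline{\bQ}_p\cong\mathbb{C}$, and we normalize $v_p(p)=1$. The Pontryagin dual of $M$ is $M^\vee$.

Let $R$ be a reduced noetherian ring with total ring of fractions $Q$, and $M$ a finitely generated $R$-module. We put $M^*:=\Hom_R(M,R)$ and
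\[
{\bigcap}^s_RM:=\Bigl({\bigwedge}^s_RM^*\Bigr)^*
=\Bigl\{x\in Q\otimes_R{\bigwedge}^s_RM\Bigm|\Phi(x)\in R\text{ for all }\Phi\in{\bigwedge}_R^sM^*\Bigr\}.
\]
If $C$ is a perfect complex and $Q\otimes C$ is acyclic, then $\dv(C)$ denotes the image of $\det_R^{-1}C$ in $Q\otimes\det^{-1}_RC=Q$. This invertible fractional ideal is multiplicative in exact triangles. For the module $R/fR$ placed in degree $i$ it equals $f^{(-1)^i}R$.

\section{Higher rank Euler systems}\label{sec:ES}

In this section $k$ is any number field, and $T$ is any free $\cO$-module of rank $d$ with a continuous action of $G_k$ that is unramified outside a finite set $S(T)$. Let $\cK/k$ be an abelian extension in which the real places split. Define $\Omega$, $S_K$, $\Lambda_K$ and $Q_K$ as above, and put
\[
\cG_K:=\Gal(K_\infty/k),\qquad \Delta_K:=\Gal(K_\infty/k_\infty).
\]
An element $g\in G_k$ with image $\bar g\in\cG_K$ acts on $\bT_K=T\otimes\Lambda_K$ as $g\otimes\bar g^{-1}$.

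A splitting $\cG_K=\Delta_K\times\Gamma$ with $\Gamma\cong\bZ_p$ gives $\Lambda_K=\Lambda[\Delta_K]$, where $\Lambda:=\cO[[\Gamma]]$. Thus $\Lambda_K$ is a reduced semilocal Gorenstein ring of dimension two, and $Q_K=\mathrm{Frac}(\Lambda)[\Delta_K]$ is a product of fields. For $v\notin S_K$ put
\[
P_v:={\det}_{\Lambda_K}\bigl(1-\Fr_v^{-1}\mid T^{I_v}\otimes\Lambda_K\bigr).
\]

\begin{lemma}\label{lem:regular}
Let $g\in\cG_K$ have infinite order and let $P\in\cO[X]$ be non-zero modulo $\pi$. Then $P(g)$ is a non-zero-divisor in $\Lambda_K$ and in every $\Lambda_K/\pi^n$. In particular this holds for $P_v$. Moreover $H^0(k_v,\bT_K)=H^0(k_v,\bT_K/\pi)=0$ for all finite places $v$.
\end{lemma}

\begin{proof}
The associated primes of $\Lambda_K/\pi$ are minimal. The quotient by one of them is a power series ring over a finite field, in which $g$ is not constant. So $P(g)$ is a non-zero-divisor modulo $\pi$, and the first assertion follows. No finite place splits completely in $k_\infty$. For the last assertion, apply the first to $\det(1-g^{-1}\mid\bT_K)$, where $g\in G_{k_v}$ has image of infinite order.
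\end{proof}

Put $H_K:=H^1(G_{k,S},\bT_K)$ for a finite set $S\supseteq S_K\cup S(T)$. This finitely generated module does not depend on $S$. Indeed, for $v\notin S$ we have $H^1(I_v,\bT_K)^{\Fr_v=1}=H^0(k_v,\bT_K(-1))=0$. For $K\subseteq K'$, the projection $\bT_{K'}\to\bT_K$ induces the corestriction $H_{K'}\to H_K$, and hence a map
\[
\mathrm{cor}\colon Q_{K'}\otimes{\bigwedge}^s_{\Lambda_{K'}}H_{K'}\longrightarrow Q_K\otimes{\bigwedge}^s_{\Lambda_K}H_K .
\]

\begin{definition}\label{def:ES}
The module $\mathrm{ES}_s(T)$ consists of the families $c=(c_K)\in\prod_{K\in\Omega}\bigcap^s_{\Lambda_K}H_K$ such that
\[
\mathrm{cor}(c_{K'})=\Bigl(\prod_{v\in S_{K'}\setminus S_K}P_v\Bigr)c_K\qquad\text{whenever }K\subseteq K'.
\]
We let $\den(c_K)$ be the least power $p^a$, $a\geq0$, such that $p^ac_K$ lies in the image of $\bigwedge^s_{\Lambda_K}H_K$. If there is no such power, we put $\den(c_K)=\infty$.
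\end{definition}

By faithful flatness, $\den(c_K)$ does not change when $\cO$ is enlarged.

\section{Euler systems for totally even representations}\label{sec:real}

We return to the setting of the introduction. Every complex conjugation now acts on $\bT_K$ as $-1$. Hence $H^0(k_v,\bT_K)=0$ and $H^1(k_v,\bT_K)=\bT_K/2\bT_K$ at each real place $v$.

\subsection{Galois cohomology}
For a finite set $S\supseteq S_K\cup S_{\ram}(L/k)$, put
\[
\RG_c(S,\bT_K):=\mathrm{Cone}\Bigl(\RG(G_{k,S},\bT_K)\to\bigoplus_{v\in S}\RG(k_v,\bT_K)\Bigr)[-1],
\qquad D_K:=\bigoplus_{v\mid p}\RG(k_v,\bT_K).
\]
At the real places we use ordinary cohomology, not Tate cohomology. The following standard facts hold for all $p$.
\begin{itemize}
\item[(C1)] For a representation on a finite free module over $\Lambda_K$ or $\Lambda_K/\pi$, the complexes $\RG_c(S,-)$ and $\RG(k_v,-)$, for $v$ finite, are perfect and commute with derived change of coefficients \cite[Proposition~1.6.5]{FK}.
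\item[(C2)] Their Euler characteristics vanish, except that for $v\mid p$ the Euler characteristic of $\RG(k_v,-)$ is $-[k_v:\bQ_p]$ times the rank. This follows from (C1) and Tate's formulas for finite modules \cite[Chapters VII, VIII]{NSW}.
\item[(C3)] By Poitou--Tate duality, $H^i_c(S,\bT_K)\cong H^{3-i}(G_{k,S},\bT_K^\vee(1))^\vee$ for $i\geq2$. For finite $v\in S$, the map $H^2(k_v,\bT_K)\to H^3_c(S,\bT_K)$ is the surjection of coinvariants $\bT_K(-1)_{G_{k_v}}\to\bT_K(-1)_{G_k}$. Both modules are finitely generated over $\cO$.
\end{itemize}
It follows that $Q_K\otimes\RG(k_v,\bT_K)$ is acyclic for $v\nmid p$. Also, $Q_K\otimes D_K$ has cohomology only in degree one, where it is free of rank $rd$.

\begin{lemma}\label{lem:H}
The module $H_K$ is torsion-free, and $2H_K^{**}\subseteq H_K$.
\end{lemma}

\begin{proof}
For an irreducible $f\in\Lambda$, the module $H_K[f]$ is a quotient of $H^0(G_k,\bT_K/f)$. This group vanishes for $f=\pi$ by Lemma~\ref{lem:regular}. For $f$ prime to $\pi$ it vanishes because $\bT_K/f$ is $\cO$-free and complex conjugation acts as $-1$.

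Duals over $\Lambda_K$ and over $\Lambda$ agree, so $H_K^{**}/H_K$ is finite. It is killed by some $p^a$ and some distinguished polynomial $f$. Multiplication by $p^a$ embeds it in
\[
(H_K/p^a)[f]\subseteq H^1(G_{k,S},\bT_K/p^a)[f].
\]
The last group is a quotient of $H^0(G_k,\bT_K/(p^a,f))$, which is killed by $2$.
\end{proof}

The next lemma is a form of the usual independence of lattices (compare \cite{BF}).

\begin{lemma}\label{lem:lattice}
Let $T'\subseteq T$ be a stable sublattice of colength $j$. Then
\[
\dv\RG_c(S,\bT_K/\bT_K')=\Lambda_K,\qquad
\prod_{v\mid p}\dv\RG(k_v,\bT_K/\bT'_K)=\pi^{-rj}\Lambda_K .
\]
\end{lemma}

\begin{proof}
By d\'evissage we may assume $\pi T\subseteq T'$. The complexes are then perfect over $\Lambda_K/\pi$. Such a complex, of Euler characteristic $e$, has divisor $\pi^e\Lambda_K$. Now apply (C2).
\end{proof}

\subsection{Stickelberger elements and the main conjecture}
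In this subsection $T=\bZ_p(1)$. By Deligne and Ribet \cite{DR}, there is $\zeta_{K,S}\in Q_K$ with
\[
\psi\cyc^m(\zeta_{K,S})=L_S(\psi,1-m)
\]
for $\psi$ and $m$ as in \eqref{eq:interp}, and $(1-g)\zeta_{K,S}\in\Lambda_K$ for all $g\in\cG_K$. These values are non-zero, so $\zeta_{K,S}\in Q_K^\times$.

Let $E/k$ be a finite abelian CM extension with group $G$ and complex conjugation $\mathbf c$. Let $S$ consist of the infinite places and the places ramified in $E$. Let $\Sigma$ consist of two primes outside $S$ with different residue characteristics. Write $E^\times_\Sigma$ for the free abelian group of elements congruent to $1$ at all primes above $\Sigma$, and put
\[
A(E):=\ker\Bigl(E_\Sigma^\times\otimes\bQ_p/\bZ_p\xrightarrow{\ \mathrm{ord}\ }\bigoplus_{w\nmid S\cup\Sigma}\bQ_p/\bZ_p\Bigr).
\]
With the contragredient action, $A(E)^\vee$ is the $p$-completion of the $(S,\Sigma)$-Selmer module of $\mathbb{G}_m$ over $E$. Define $\theta_E\in\bZ[G]$ by
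\[
\psi(\theta_E)=L_S(\psi,0)\prod_{v\in\Sigma}(1-\psi(\Fr_v)Nv)\qquad\text{for all characters }\psi\text{ of }G.
\]

\begin{theorem}[{\cite[Theorem~1]{DKS}}]\label{thm:DKS}
For every prime $p$, the Fitting ideal of $A(E)^\vee/(1+\mathbf c)$ over $\bZ_p[G]/(1+\mathbf c)$ is generated by $\theta_E$.
\end{theorem}

The result in \cite{DKS} computes the determinant of a square presentation of the Ritter--Weiss module. Transposing that presentation gives the Selmer module, and hence the form above.

The following consequence is known. It is due to Johnston and Nickel \cite{JN} for odd $p$, and to Kurihara for all $p$ (see \cite[\S1.2]{DKS}). We include the deduction because the exact normalization at $2$ matters here.

\begin{proposition}\label{prop:IMC}
For $T=\bZ_p(1)$ and a finite set $S\supseteq S_K$, the complex $\RG_c(S,\bT_K)$ has torsion cohomology and divisor $\zeta_{K,S}\Lambda_K$.
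\end{proposition}

\begin{proof}
Put $E_n:=K(\mu_{p^n})$, $E_\infty:=\bigcup_nE_n$ and $\cG:=\Gal(E_\infty/k)$. By (C1) we may enlarge $K$ so that $K_\infty$ is the maximal real subfield of $E_\infty$. For $v\notin S$ there is an exact triangle
\[
\RG_c(S\cup\{v\},\bT_K)\to\RG_c(S,\bT_K)\to(\Lambda_K/P_v)[-1],
\]
and $\zeta_{K,S\cup\{v\}}=P_v\zeta_{K,S}$. So we may assume $S=S_K$. Then Theorem~\ref{thm:DKS} applies to $E_n$ with this set $S$ for all large $n$.

The maps $A(E_n)\to A(E_{n+1})$ are injective, since $(E_n)_\Sigma^\times$ is the subgroup of invariants of the torsion-free group $(E_{n+1})^\times_\Sigma$. Put
\[
Y:=\Hom\bigl(\varinjlim A(E_n),\mu_{p^\infty}\bigr).
\]
Write $X(F)$ for the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $S$; ramification at infinity is allowed. The group $(E_n)^\times_\Sigma$ is the kernel of the surjective reduction map from the elements prime to $\Sigma$ to the multiplicative groups of the residue fields above $\Sigma$. Tensor this sequence with $\bQ_p/\bZ_p$ and pass to the limit. Kummer theory then gives an exact sequence
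\begin{equation}\label{eq:Y}
0\to X(E_\infty)\to Y\to\bigoplus_{v\in\Sigma}\bZ_p[[\cG]]/(1-\Fr_v)\to\bZ_p\to0 .
\end{equation}
In particular $Y$ is finitely generated over $\bZ_p[[\cG]]$.

Fitting ideals commute with inverse limits of surjections when the limit is finitely generated: by compactness, the relation modules converge modulo each power of the radical. By \cite{DR}, the twist $g\mapsto\cyc(g)^{-1}g$ sends $\varprojlim\theta_{E_n}$ to an element with image $\zeta_{K,S}\prod_{v\in\Sigma}(1-\Fr_v)$ in $\bZ_p[[\cG]]/(1-\mathbf c)=\Lambda_K$. Theorem~\ref{thm:DKS} therefore gives
\begin{equation}\label{eq:FittY}
\Fitt_{\Lambda_K}\bigl(Y/(1-\mathbf c)\bigr)=\zeta_{K,S}\prod_{v\in\Sigma}(1-\Fr_v)\,\Lambda_K .
\end{equation}

The last two terms of \eqref{eq:Y} are finitely generated over $\bZ_p$. The map $X(E_\infty)/(1-\mathbf c)\to X(K_\infty)$ has finite kernel and cokernel, by the Hochschild--Serre sequence. Hence
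\begin{equation}\label{eq:Y2}
0\to X(K_\infty)\to Y/(1-\mathbf c)\to\bigoplus_{v\in\Sigma}\Lambda_K/(1-\Fr_v)\to\bZ_p\to0
\end{equation}
is exact after localization at any prime $\fP$ of height at most one.

By (C3), $H^2_c=X(K_\infty)$ and $H^3_c=\bZ_p$. Both are torsion, the first by \eqref{eq:FittY} and \eqref{eq:Y2}. Since $H^0_c=0$, (C2) shows that $H^1_c$ is torsion. It embeds in $H_K$, so it vanishes.

Let $\fP$ have height one. If $p\notin\fP$, the localization is a discrete valuation ring, and the claim at $\fP$ follows from \eqref{eq:FittY} by taking lengths in \eqref{eq:Y2}. If $p\in\fP$, the last two terms of \eqref{eq:Y2} vanish at $\fP$, and the localized complex is $X(K_\infty)_\fP[-2]$. This module has finite projective dimension, hence projective dimension at most one. So the divisor is its Fitting ideal, which is generated by $\zeta_{K,S}$. Finally, invertible ideals of a Cohen--Macaulay ring are determined by their localizations in height one.
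\end{proof}

\subsection{Artin representations}
Let $\rho$ again be arbitrary. We use Brauer induction, as Greenberg did in \cite{Gr}, but over the group ring $\Lambda_K$.

\begin{proposition}\label{prop:Artin}
There is a unique $\cL_K\in Q_K^\times$ satisfying \eqref{eq:interp}. For $K\subseteq K'$, the image of $\cL_{K'}$ in $Q_K$ is $\cL_K\prod_{v\in S_{K'}\setminus S_K}P_v$. The complex $\RG_c(S,\bT_K)$ has torsion cohomology, and
\[
\dv\RG_c(S,\bT_K)=\cL_K\prod_{v\in S\setminus S_K}P_v\cdot\Lambda_K .
\]
\end{proposition}

\begin{proof}
Uniqueness follows from the Weierstrass preparation theorem. The value of $P_v$ at $\psi\cyc^m$ is the inverse Euler factor of $\rho\otimes\psi$ at $1-m$. This gives the second assertion once existence is known.

We may enlarge $\cO$. Indeed, the values in \eqref{eq:interp} are Galois equivariant by Siegel's theorem, so $\cL_K$ descends, and an equality of fractional ideals descends by faithful flatness. Write
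\[
[\rho]=\sum_in_i[\mathrm{Ind}_{k_i}^k\chi_i]
\]
with $n_i\in\bZ$, fields $k\subseteq k_i\subseteq L$ and one-dimensional characters $\chi_i$ of $\Gal(L/k_i)$. Let $F_i$ be the compositum of $K$ and the field cut out by $\chi_i$. It is totally real and abelian over $k_i$. The homomorphism
\[
\lambda_i\colon\bZ_p[[\Gal(F_{i,\infty}/k_i)]]\longrightarrow\Lambda_K,\qquad g\mapsto\chi_i(g)\bar g,
\]
extends to total rings of fractions, because both rings are finite free over the Iwasawa algebra of a small open subgroup.

By Shapiro's lemma and (C1), the complex attached to $\mathrm{Ind}\,\chi_i$ is the base change along $\lambda_i$ of the complex in Proposition~\ref{prop:IMC} for $F_i/k_i$. So it has torsion cohomology, and its divisor is generated by $\lambda_i(\zeta_{F_i,S})$. The value of this element at $\psi\cyc^m$ is $L_S(\mathrm{Ind}\,\chi_i\otimes\psi,1-m)\neq0$. Hence
\[
\cL_K:=\prod_i\lambda_i(\zeta_{F_i,S})^{n_i}\prod_{v\in S\setminus S_K}P_v^{-1}
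\]
satisfies \eqref{eq:interp}. The lattices $W\oplus\bigoplus_{n_i<0}(\mathrm{Ind}\,\chi_i)^{\oplus(-n_i)}$ and $\bigoplus_{n_i>0}(\mathrm{Ind}\,\chi_i)^{\oplus n_i}$ are isogenous. The remaining assertions now follow from Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Construction of the Euler system}
By Proposition~\ref{prop:Artin}, localization is an isomorphism $Q_K\otimes H_K\to Q_K\otimes H^1(D_K)$ of free modules of rank $rd$. It induces an isomorphism
\[
\loc_p\colon Q_K\otimes{\bigwedge}^{rd}_{\Lambda_K}H_K\xrightarrow{\ \sim\ }Q_K\otimes{\det}^{-1}_{\Lambda_K}D_K .
\]
Since $\Lambda_K$ is semilocal, the bases of $\det^{-1}_{\Lambda_K}D_K$ form a non-empty compact set. By (C1) these sets form an inverse system. Thus a compatible family of bases $b=(b_K)$ exists.

\begin{definition}\label{def:red}
For $c\in\mathrm{ES}_{rd}(T)$, define $\mathrm{Red}_b(c)_K\in Q_K$ by $\loc_p(c_K)=\mathrm{Red}_b(c)_Kb_K$.
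\end{definition}

\begin{theorem}\label{thm:main}
The elements $c^\rho_K:=2^{-rd}\cL_K\cdot\loc_p^{-1}(b_K)$ form an Euler system of rank $rd$. It is the only one whose image under $\mathrm{Red}_b$ is $(2^{-rd}\cL_K)_K$.
\end{theorem}

\begin{proof}
Uniqueness is clear, and the norm relations follow from Proposition~\ref{prop:Artin}. It remains to show that $c^\rho_K\in\bigcap^{rd}_{\Lambda_K}H_K$.

For $v\in S$ not above $p$, define a submodule $U_v\subseteq H^1(k_v,\bT_K)$ by
\[
U_v:=\begin{cases}
H^1(k_v,\bT_K)=\bT_K/2\bT_K&\text{if $v$ is real},\\
H^1_{\mathrm{ur}}(k_v,\bT_K)=(T^{I_v}\otimes\Lambda_K)/(1-\Fr_v^{-1})&\text{if }v\in S\setminus S_K,\\
0&\text{otherwise}.
\end{cases}
\]
Each $U_v$ is the cokernel of an injective endomorphism of a free module. So $\mathcal U:=\bigoplus_vU_v[-1]$ is perfect, and
\[
\dv\mathcal U=2^{-rd}\prod_{v\in S\setminus S_K}P_v^{-1}\cdot\Lambda_K .
\]
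All the groups $H^0(k_v,\bT_K)$ vanish, so the inclusions define morphisms $U_v[-1]\to\RG(k_v,\bT_K)$. Put
\[
C:=\mathrm{Cone}\Bigl(\RG(G_{k,S},\bT_K)\oplus D_K\oplus\mathcal U\to\bigoplus_{v\in S}\RG(k_v,\bT_K)\Bigr)[-1].
\]
Then $H^i(C)=0$ for $i\leq0$. The module $H^1(C)$ consists of the classes in $H_K$ whose localizations lie in the $U_v$, so it is torsion-free. There is an exact triangle
\[
\RG_c(S,\bT_K)\to C\to D_K\oplus\mathcal U .
\]
It shows that $C$ is perfect and $H^2(C)$ is torsion. Together with (C3), it shows that $H^i(C)=0$ for $i\geq3$. By Proposition~\ref{prop:Artin}, it also gives
\[
\loc_p\bigl({\det}^{-1}_{\Lambda_K}C\bigr)=\dv\RG_c(S,\bT_K)\cdot\dv\mathcal U\cdot b_K=2^{-rd}\cL_K\Lambda_Kb_K .
\]
Thus $c^\rho_K$ is a basis of $\det^{-1}_{\Lambda_K}C$. By Lemma~\ref{lem:det} it lies in $\bigcap^{rd}_{\Lambda_K}H^1(C)\subseteq\bigcap^{rd}_{\Lambda_K}H_K$.
\end{proof}

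\begin{corollary}\label{cor:int}
If $W^{G_{K_\infty}}=0$, then $2^{-rd}\cL_K\in\Lambda_K$. If this holds for all $K\in\Omega$, then $\mathrm{Red}_b(c^\rho)\in\mathrm{ES}_0(T)$.
\end{corollary}

\begin{proof}
The complex $C':=\mathrm{Cone}(C\to D_K)[-1]$ has divisor $2^{-rd}\cL_K\Lambda_K$. Its cohomology vanishes outside degrees $2$ and $3$, and $H^3(C')=H^3_c(S,\bT_K)$ is finite by hypothesis. Apply Lemma~\ref{lem:det} with $s=0$.
\end{proof}

\begin{remark}\label{rem:compare}
Under the hypotheses of \cite{Sak}, the complex $D_K$ is a free module placed in degree one. The isomorphism fixed there determines $b$, and the rank reduction map there is $\mathrm{Red}_b$. The Euler factors in \cite{Sak} are $\det(-\Fr_v\mid\bT_K)P_v$. Multiplying the $K$-component by the unit $\prod_{v\in S_\ram(K/k)}\det(-\Fr_v\mid\bT_K)$ converts our convention into that one, and turns $\cL_K$ into the element $L^\chi_{p,K}$ of \cite{Sak}. So $2^rc^\chi$ gives the system of \cite[Theorem~1.3]{Sak}.
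\end{remark}

\begin{remark}\label{rem:sharp}
At the prime $(\pi)$ of $\Lambda_k$, the complex $D_k$ is a free module in degree one, by Lemma~\ref{lem:regular} and (C3). Hence $\mathrm{Red}_b(c)_k$ is integral at $(\pi)$ for every $c\in\mathrm{ES}_{rd}(T)$. If $L/\bQ$ is abelian, then $2^{-rd}\cL_k$ is a unit at $(\pi)$ by \cite{FW}. In that case $c^\rho$ is not divisible by $\pi$.
\end{remark}

\section{On the denominators of Euler systems}\label{sec:den}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
The module $H_K^{**}$ is reflexive over the two-dimensional regular local ring $\Lambda$, hence free over it. It has the same exterior bi-duals as $H_K$. By Lemma~\ref{lem:upper}, $(\#\Delta_K)^{s-1}c_K$ comes from $\bigwedge^s_{\Lambda_K}H_K^{**}$. Now apply Lemma~\ref{lem:H}.
\end{proof}

\subsection{Auxiliary primes}\label{sec:aux}
In this subsection we work in the generality of \S\ref{sec:ES}. We assume that $\cK$ is large and that
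\begin{itemize}
\item[(H)] some $\gamma\in G_k$ acts non-trivially on $k_\infty$, and acts on $T$ as a scalar in $\bZ_p^\times$.
\end{itemize}
For the representations of \S\ref{sec:real}, any $\gamma\in G_L$ that is non-trivial on $k_\infty$ will do.

We also fix $\delta\in\{0,1\}$, and allow $P_v$ in Definition~\ref{def:ES} to be formed with $T(-\delta)$ in place of $T$. Up to units, $\delta=1$ is the convention of \cite{PR,Ru00}.

Choose a finite set $S_1$ of places, containing the infinite ones, such that $\cO_{k,S_1}$ is a principal ideal domain. For $k=\bQ$ take $S_1=\{\infty\}$. Put
\[
N_n:=k\bigl(\mu_{2p^n},(\cO_{k,S_1}^\times)^{1/p^n}\bigr),\qquad N_\infty:=\bigcup_nN_n .
\]
Let $S_0$ be a finite set containing $S_1$, $S(T)$, the primes above $p$, and the finite set in the definition of largeness. Inertia groups outside $S_0$ act trivially on $T$ and on $N_\infty$.

The ray class group of $\cO_{k,S_1}$ modulo $\fq\notin S_0$ is $(\cO_k/\fq)^\times/\cO_{k,S_1}^\times$. So if $\fq$ splits completely in $N_n$, there is a cyclic extension $F(\fq,n)\subseteq\cK$ of degree $p^n$ that is totally ramified at $\fq$ and unramified elsewhere.

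Let $k(T)$ be the field cut out by $T$. Put $M_0:=\cK\,k(T)(\mu_{p^\infty})$ and $M:=M_0N_\infty$. The group $G_M$ acts trivially on every $\bT_K$. For $g\in G_M$ and $e\in T^*$, evaluation of cocycles therefore defines functionals
\[
\phi_{g,e}\colon H_K\to\Lambda_K,\qquad x\mapsto(e\otimes1)(x(g)),
\]
which are compatible with corestriction.

\begin{lemma}\label{lem:span}
The functionals $\phi_{g,e}$ span $Q_K\otimes H_K^*$.
\end{lemma}

\begin{proof}
Since $Q_K$ is a product of fields, it suffices to show that a class $x$ vanishing on $G_M$ is torsion. Let $\gamma_K\in\Lambda_K$ be the scalar by which $\gamma$ acts on $\bT_K$. By Kummer theory, $\gamma$ acts on $\Gal(M/M_0)$ as $\cyc(\gamma)$. So $(\gamma_K-\cyc(\gamma))x$ vanishes on $G_{M_0}$, and is inflated from $\Gal(M_0/k)$. The image of $\gamma$ in this group is central, so $\gamma_K-1$ kills its cohomology. Both factors are non-zero-divisors by Lemma~\ref{lem:regular}.
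\end{proof}

Let $c\in\mathrm{ES}_s(T)$ with $s\geq1$. Given pairs $(g_j,e_j)\in G_M\times T^*$ for $1\leq j\leq s$, put
\[
\phi_j:=\phi_{g_j,e_j},\qquad f_K:=(\phi_1\wedge\dots\wedge\phi_s)(c_K)\in\Lambda_K .
\]
Then $(f_K)_K$ is an Euler system of rank zero.

\begin{proposition}\label{prop:key}
Let $K_0\in\Omega$, and let $\psi_0\colon\Delta_{K_0}\to\cO^\times$ be a character such that the $\psi_0$-component of $f_{K_0}$ is non-zero. Let $\sigma,\tau\in G_{N_\infty}$, and let them act on $T\otimes\psi_0^{-1}$. Suppose that $\sigma$ acts as a root of unity of order $h>1$. Put
\[
m_0:=\text{the multiplicity of $1$ as an eigenvalue of }\tau^h,\qquad
m_1:=\#\{j\mid e_j\circ\tau=e_j\}.
\]
Then for all large $n$ there is a field $K_2\in\Omega$, of degree $p^{2n}$ over $K_0$, such that
\[
v_p(\den(c_{K_2}))\geq(m_1-m_0)n-O(1).
\]
The implied constant does not depend on $n$.
\end{proposition}

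\begin{proof}
\emph{Step 1: a specialization.}
Write $\cG_{K_0}=\Delta_{K_0}\times\Gamma$. Replace $\gamma$ by a power, so that $\bar\gamma\in\Gamma$ and both $\cyc(\gamma)$ and the scalar in (H) lie in $1+2p\bZ_p$. Extend $\psi_0$ to a character $\psi$ of $\cG_{K_0}$ with $\psi(\Gamma)\subseteq1+2p\bZ_p$. Then $\gamma$ acts on $T_\psi:=T\otimes\psi^{-1}$ as a scalar $u\in1+2p\bZ_p$. All but finitely many such extensions satisfy
\[
\psi(f_{K_0})\neq0,\qquad u\neq\cyc(\gamma)^\delta ,
\]
and we fix one that does. Put $P(g):=\det(1-\cyc(g)^\delta g^{-1}\mid T_\psi)$. Then $\psi(P_v)=P(\Fr_v)$ for $v\notin S_0\cup S_{K_0}$. Fix an isomorphism $\alpha\colon\Gal(k_\infty/k)\to\bZ_p$, and put $a:=\alpha(\gamma)\neq0$. None of these choices depends on $n$.

\emph{Step 2: a tame variable.}
Let $n>s$. We have $P(\sigma)\neq0$. By Chebotarev's theorem there is a prime $\fl\notin S_0\cup S_{K_0}$, split completely in $N_n$, with
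\begin{equation}\label{eq:Pl}
v_p(\psi(P_\fl))=v_p(P(\sigma)).
\end{equation}
Put $K_1:=K_0F(\fl,n)$. Choose $\zeta\in I_\fl$ and an isomorphism $\beta\colon\Gal(F(\fl,n)/k)\to\bZ/p^n$ with $\beta(\zeta)=1$. Multiply $\gamma$, $\sigma$ and $\tau$ by powers of $\zeta$ so that $\beta$ vanishes on them. This does not change their action on $T_\psi$ or on $N_\infty$.

Consider the finite ring
\[
B:=(\cO/p^{n-s})[U,Z]/(U,Z)^s .
\]
For $w\in1+(p,U,Z)$ we have, in $B$,
\begin{equation}\label{eq:norm}
1+w+\dots+w^{p^n-1}=\sum_{i=1}^{p^n}\binom{p^n}{i}(w-1)^{i-1}=0 .
\end{equation}
Indeed, the $i$-th term is divisible by $p^{\,n-v_p(i)+\max(0,i-s)}$, hence by $p^{n-s}$. In particular $w^{p^n}=1$. So we may let $g\in G_k$ act on $T_B:=T_\psi\otimes B$ as
\[
g\otimes(1+U)^{\alpha(g)}(1+Z)^{\beta(g)}.
\]
This module is obtained from $\bT_{K_1}$ by a change of rings $\Lambda_{K_1}\to B$.

\emph{Step 3: a Galois element.}
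A cocycle $x\colon G_k\to T_B$ restricts to an equivariant homomorphism on the normal subgroup $G_M$. Let $u'$ be an integer congruent to $u$ modulo $p^n$. For $g\in G_M$ we have
\[
x(\gamma g\gamma^{-1}g^{-u'})=u\bigl((1+U)^a-1\bigr)x(g),\qquad x(\zeta g\zeta^{-1}g^{-1})=Zx(g).
\]
Apply the first operation $s-j$ times and the second $j-1$ times to $g_j$, and multiply the results over $j$. We obtain $g_*\in G_M$ such that, for every cocycle $x$,
\begin{equation}\label{eq:gstar}
x(g_*)=\sum_{j=1}^s(ua)^{s-j}U^{s-j}Z^{j-1}x(g_j).
\end{equation}
Put
\[
\tau':=\prod_{i=0}^{h-1}\sigma^i\tau\sigma^{-i},\qquad\eta:=g_*\tau'\gamma^{p^n}.
\]
Since $\cyc(\gamma)\equiv1\pmod{2p}$, the element $\gamma^{p^n}$ fixes $\mu_{2p^n}$ and kills every Kummer cocycle modulo $p^n$. So $\eta$ fixes $N_n$. It acts on $T_\psi$ as $u^{p^n}\tau^h$. As $u\neq\cyc(\gamma)^\delta$, for large $n$ we get
\begin{equation}\label{eq:Pq}
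v_p(P(\eta))=m_0n+O(1).
\end{equation}

Let $e\in T_\psi^*$ satisfy $e\circ\tau=e$, and extend it $B$-linearly to $T_B$. On the stabilizer of $e$ in $G_k$, the map $e\circ x$ is a homomorphism that depends only on the class of $x$. This stabilizer contains $g_*$, $\gamma^{p^n}$ and each $\sigma^i\tau\sigma^{-i}$. If $\sigma$ acts as the scalar $\xi$, the cocycle relation gives
\[
e\,x(\sigma^i\tau\sigma^{-i})=\xi^i\,e\,x(\tau).
\]
Summing over $i$ gives $e\,x(\tau')=0$. Also $x(\gamma^{p^n})=0$ by \eqref{eq:norm}. Therefore
\begin{equation}\label{eq:eta}
e\,x(\eta)=e\,x(g_*).
\end{equation}

\emph{Step 4: the ramified prime.}
The image of $H_{K_1}$ in $H^1(G_k,T_B)$ is finite. Choose a finite Galois extension $M'/k$, containing $N_n$, through which the action on $T_B$ and all cocycles representing these classes factor. By Chebotarev's theorem, applied in a larger finite extension, there is a prime $\fq\notin S_0\cup S_{K_1}$ that is unramified in $M'$, has a Frobenius equal to $\eta$ on $M'$, and satisfies
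\[
v_p(\psi(P_\fq))=v_p(P(\eta)).
\]
It splits completely in $N_n$. Put $K_2:=K_1F(\fq,n)$.

Let $t$ generate the tame inertia group at $\fq$. Let $\varphi$ be a Frobenius that equals $\eta$ on $M'$ and fixes $F(\fq,n)$. Extend $\Lambda_{K_1}\to B$ to a homomorphism $\Lambda_{K_2}\to B':=B[X]/(X^2)$, in such a way that $t$ acts on $T_B\otimes_BB'$ as $1+X$ and $\varphi$ acts as $\eta\otimes1$.

Take $y\in H_{K_2}$, and let $e$ be as in Step 3. Applying $e$ to the image of $y$ gives a cocycle $z\colon G_{k_\fq}\to B'$, where $\varphi$ acts trivially on $B'$ and $t$ acts as $1+X$. It factors through the tame quotient. Put $q:=N\fq$. The relation $\varphi t=t^q\varphi$ gives
\[
z(\varphi)+z(t)=\Bigl(q+\binom q2X\Bigr)z(t)+(1+qX)z(\varphi).
\]
Both $q-1$ and $\binom q2$ are divisible by $p^n$. Hence $Xz(\varphi)=0$, that is, $z(\varphi)\equiv0\pmod X$.

Let $x\in H^1(G_k,T_B)$ be the image of $\mathrm{cor}(y)\in H_{K_1}$. We have just shown that $e\,x(\eta)=e\,x(\varphi)=0$. So $e\,x(g_*)=0$ by \eqref{eq:eta}. Take $e=e_j$, and read off the coefficient of $U^{s-j}Z^{j-1}$ in \eqref{eq:gstar}. We find
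\begin{equation}\label{eq:rows}
a^{s-j}\psi(\phi_j(y))\equiv0\pmod{p^{n-s}}
\qquad\text{for all }y\in H_{K_2}\text{ and all $j$ with }e_j\circ\tau=e_j .
\end{equation}

\emph{Step 5: conclusion.}
We may assume that $\den(c_{K_2})$ is finite. Then $\den(c_{K_2})f_{K_2}$ is a sum of determinants $\det(\phi_j(y_l))_{j,l}$ with $y_l\in H_{K_2}$. Applying \eqref{eq:rows} to $m_1$ rows gives
\[
v_p(\den(c_{K_2}))+v_p(\psi(f_{K_2}))\geq m_1n-O(1).
\]
On the other hand, $\psi(f_{K_2})=\psi(P_\fl P_\fq f_{K_0})$. This has valuation $m_0n+O(1)$ by \eqref{eq:Pl} and \eqref{eq:Pq}, and the proposition follows.
\end{proof}

\subsection{The lower bound}
The next theorem contains Theorem~\ref{thmB}(ii). The choice of $K_0$ in its proof is in the spirit of the horizontal arguments of \cite{BBDS,DKS}.

\begin{theorem}\label{thm:lower}
In the setting of \S\ref{sec:aux}, let $c\in\mathrm{ES}_s(T)$ be non-zero, with $s>d$. Then there are $\epsilon>0$ and fields $K\in\Omega$ of arbitrarily large degree with $\den(c_K)\geq\epsilon[K:k]^{(s-d)/2}$.
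\end{theorem}

\begin{proof}
By Lemma~\ref{lem:span} we can choose the pairs $(g_j,e_j)$ and a field $K$ so that $f_K\neq0$. Take $l$ with $f_K\notin p^l\Lambda_K$. Take a prime $\fq_0\notin S_0\cup S_K$ that splits completely in $N_l$, and put $K_0:=KF(\fq_0,l)$. Let $\sigma\in I_{\fq_0}$ generate $\Gal(K_{0,\infty}/K_\infty)$.

Suppose that $(\bar\sigma-1)f_{K_0}=0$. Then $f_{K_0}$ is a multiple of the norm element of $\langle\bar\sigma\rangle$, so $P_{\fq_0}f_K\in p^l\Lambda_K$. This contradicts Lemma~\ref{lem:regular}.

After enlarging $\cO$, we therefore find a character $\psi_0$ of $\Delta_{K_0}$ with $\psi_0(\sigma)\neq1$ at which $f_{K_0}$ has non-zero component. Apply Proposition~\ref{prop:key} with $\tau=1$, so that $m_0=d$ and $m_1=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(iii)]
If $k\neq\bQ$, then $rd>d$ and Theorem~\ref{thm:lower} applies. So let $k=\bQ$. We enlarge $\cO$ whenever necessary. Write $T[1/p]=\bigoplus_lV_l$ with $V_l$ absolutely irreducible of dimension $d_l$.

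Suppose first that every $d_l$ equals $1$. Put $T_l:=T\cap V_l$, and let $j$ be the colength of $\bigoplus_lT_l$ in $T$. Let $c^{(l)}$ be an Euler system given by Theorem~\ref{thm:main} for $T_l$. By Lemma~\ref{lem:lattice}, $\pi^jc^\rho_K$ is a unit multiple of $c_K^{(1)}\wedge\dots\wedge c_K^{(d)}$. By Lemma~\ref{lem:H}, each $2c_K^{(l)}$ is a cohomology class. Hence the denominators are bounded.

Now suppose that $d_1>1$. We have $N_\infty=\bQ(\mu_{p^\infty})$. If $G_{N_\infty}$ acted on $V_1$ by scalars, the projective image of $G_\bQ$ would be a quotient of the procyclic group $\bZ_p^\times/\{\pm1\}$, because complex conjugation is scalar. The image would then be abelian, which is impossible. So some $\tau_0\in G_{N_\infty}$ is not scalar on $V_1$. Let $\lambda$ be one of its eigenvalues on $V_1$. The order of $\tau_0$ on $T$ divides $[L:\bQ]$.

Choose a prime $h\nmid[L:\bQ]$ and a prime $q_0\notin S_0$ with $q_0\equiv1\pmod{2h[L:\bQ]}$. Let $K_0$ be the maximal real subfield of $\bQ(\mu_{q_0})$, and let $\psi_0$ be a faithful character of $\Delta_{K_0}$. Take $\sigma,\sigma'\in I_{q_0}$ such that $\psi_0(\sigma)$ has order $h$ and $\psi_0(\sigma')=\lambda$, and put $\tau:=\tau_0\sigma'$. Let $d_l'$ be the dimension of the fixed space of $\tau$ on $V_l\otimes\psi_0^{-1}$. Then $0<d_1'<d_1$. Since $\tau$ acts with finite order prime to $h$, we have $m_0=\sum_ld_l'$.

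The summand of $Q_{K_0}\otimes H_{K_0}$ belonging to $V_l$ is free of rank $d_l$. For each $l$, choose a non-zero $e^{(l)}\in T^*$ that factors through $V_l$. If $d'_l>0$, choose it invariant under the action of $\tau$ on $T\otimes\psi_0^{-1}$. For $g\in G_M$ and $g'\in G_\bQ$ we have
\[
\phi_{g'gg'^{-1},e}=\bar g'^{-1}\phi_{g,e\circ g'},
\]
and the translates of $e^{(l)}$ span the dual of $V_l$. By Lemma~\ref{lem:span}, the functionals $\phi_{g,e^{(l)}}$ therefore span the dual of the summand belonging to $V_l$. For each $l$, select $d_l$ of them that form a basis on the $\psi_0$-component, and call the selected functionals $\phi_1,\dots,\phi_d$.

The element $c^\rho_{K_0}$ generates $Q_{K_0}\otimes\bigwedge^dH_{K_0}$. So the $\psi_0$-component of $f_{K_0}$ is non-zero. Finally,
\[
m_1\geq\sum_{d_l'>0}d_l>\sum_ld_l'=m_0,
\]
and Proposition~\ref{prop:key} shows that the denominators are unbounded.
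\end{proof}

\appendix

\section{Notes on determinants and exterior bi-duals}

Let $R=\Lambda[\Delta]$, where $\Lambda\cong\cO[[\bZ_p]]$ and $\Delta$ is a finite abelian group. The first lemma is a variant of a construction in \cite{BS1}. We do not assume that the complex has perfect amplitude $[1,2]$, since this can fail for $p=2$.

\begin{lemma}\label{lem:det}
Let $C$ be a perfect complex of $R$-modules. Suppose that $H^i(C)=0$ for $i\leq0$, that $H^1(C)$ is torsion-free of constant rank $s\geq0$, that $H^2(C)$ is torsion, and that $H^i(C)$ is finite for $i\geq3$. Then the identification $Q\otimes\det_R^{-1}C=Q\otimes\bigwedge^s_RH^1(C)$ maps $\det^{-1}_RC$ into $\bigcap^s_RH^1(C)$.
\end{lemma}

\begin{proof}
Since $R$ is Cohen--Macaulay, membership in $R$ can be checked at the primes of height one. So we may replace $R$ by such a localization, which is a one-dimensional Gorenstein local ring. Represent $C$ by a minimal complex of finite free modules. By Nakayama's lemma it vanishes in degrees at least $3$.

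Let $f$ be a non-zero-divisor in the maximal ideal. Since $H^1(C)[f]=0$, we have $H^i(C/f)=0$ for $i\leq0$. By minimality, the non-zero socle of the lowest term of $C/f$ consists of cocycles. So that term lies in degree at least $1$. Thus
\[
C=[\,R^{n+s}\xrightarrow{\ \partial=(\partial_1,\dots,\partial_n)\ }R^n\,]
\]
in degrees $1$ and $2$.

Up to sign, the standard basis of $\det^{-1}_RC$ corresponds to the contraction of the standard basis of $\bigwedge^{n+s}R^{n+s}$ by $\partial_1\wedge\dots\wedge\partial_n$. This contraction lies in $\bigwedge^sR^{n+s}$. Every functional on $\ker\partial$ extends to $R^{n+s}$, because
\[
\mathrm{Ext}^1_R(\mathrm{im}\,\partial,R)=\mathrm{Ext}^2_R(\mathrm{coker}\,\partial,R)=0 .
\]
Hence every element of $\bigwedge^s(\ker\partial)^*$ takes a value in $R$ on the contraction.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $M$ be a finitely generated $R$-module that is free over $\Lambda$, and let $s\geq1$. Then $(\#\Delta)^{s-1}\bigcap^s_RM$ is contained in the image of $\bigwedge^s_RM$.
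\end{lemma}

\begin{proof}
Let $\varepsilon\colon R\to\Lambda$ be the coefficient of the identity of $\Delta$. The map $\phi\mapsto\varepsilon\circ\phi$ identifies $M^*$ with $\Hom_\Lambda(M,\Lambda)$. Let $x\in\bigcap^s_RM$. Then $\varepsilon\circ x$ is an alternating $\Lambda$-multilinear form on $M^*$, so it is given by an element of $\bigwedge^s_\Lambda M$. Let $y$ be the image of this element in $\bigwedge^s_RM$.

For $\phi\in M^*$ and $m\in M$ we have $\phi(m)=\sum_{g\in\Delta}\varepsilon(g\phi(m))g^{-1}$. Hence, for $\phi_1,\dots,\phi_s\in M^*$,
\begin{align*}
(\phi_1\wedge\dots\wedge\phi_s)(y)
&=\sum_{g_1,\dots,g_s\in\Delta}\varepsilon\bigl(x(g_1\phi_1\wedge\dots\wedge g_s\phi_s)\bigr)(g_1\cdots g_s)^{-1}\\
&=(\#\Delta)^{s-1}\,x(\phi_1\wedge\dots\wedge\phi_s).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{BBDS}

\bibitem[BBDS]{BBDS} D.~Bullach, D.~Burns, A.~Daoud and S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

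\bibitem[BF]{BF} D.~Burns and M.~Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

\bibitem[BS1]{BS1} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, arXiv:1612.06187.

\bibitem[BS2]{BS2} D.~Burns and T.~Sano, \emph{On functional equations of Euler systems}, arXiv:2003.02153.

\bibitem[DKS]{DKS} S.~Dasgupta, M.~Kakde and J.~Silliman, \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}, arXiv:2312.09849.

\bibitem[DR]{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[FW]{FW} B.~Ferrero and L.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.

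\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, \textbf{219} (2006), 1--85.

\bibitem[Gr]{Gr} R.~Greenberg, \emph{On $p$-adic Artin $L$-functions}, Nagoya Math. J. \textbf{89} (1983), 77--87.

\bibitem[JN]{JN} H.~Johnston and A.~Nickel, \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Syst\`emes d'Euler $p$-adiques et th\'eorie d'Iwasawa}, Ann. Inst. Fourier \textbf{48} (1998), 1231--1307.

\bibitem[Ru96]{Ru96} K.~Rubin, \emph{A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996), 33--62.

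\bibitem[Ru00]{Ru00} K.~Rubin, \emph{Euler systems}, Ann. of Math. Studies \textbf{147}, Princeton University Press, 2000.

\bibitem[Sak]{Sak} R.~Sakamoto, \emph{A higher rank Euler system for the multiplicative group over a totally real field}, arXiv preprint, 2020.

\bibitem[SK]{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

\end{thebibliography}

\end{document}
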